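\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Span}{Span}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}

\begin{document}

\title{Lines and the Isomorphism Problem for Grassmannian Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short, elementary proof of a theorem of \c{T}arigradschi and Xu: the Young diagram, taken up to transposition, is a complete isomorphism invariant of a Grassmannian Schubert variety. The tangent space at a general point consists of the matrices supported on the diagram, and the lines through that point single out the matrices of rank one. The diagram is then recovered by linear algebra.
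\end{abstract}

\maketitle

\section{Introduction}

Each Young diagram \(\lambda\) with at most \(m\) rows and at most \(n-m\) columns defines a Schubert variety \(X_\lambda\) in the complex Grassmannian \(X=\Gr(m,n)\). \c{T}arigradschi and Xu \cite{TX23} determined how much of the diagram is remembered by the abstract variety. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:main}]\label{thm:schub}
    Two Grassmannian Schubert varieties, whose ambient Grassmannians may differ, are isomorphic exactly when their Young diagrams are equal or are transposes of each other.
\end{thm}

The proof in \cite{TX23} is an induction with several cases, based on the Lakshmibai--Weyman description of the singular locus. Richmond, \c{T}arigradschi, and Xu \cite{RTX24} found a second proof, which covers all cominuscule types. They combine Mathieu's computation of the Picard group, the Fulton--MacPherson--Sottile--Sturmfels description of the effective cone, and the Chevalley formula to reconstruct a Bruhat interval, whose join-irreducible elements form the poset of boxes of \(\lambda\). A combinatorial step \cite[Section 4]{TX23} then leads from this poset to the diagram. For the corresponding problem in other flag varieties, see \cite{DMR07,RS21}.

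Our proof is specific to Grassmannians, and the only fact about Schubert varieties that it quotes is their cell decomposition. The open cell of \(X_\lambda\) is the space \(M_\lambda\) of matrices supported on \(\lambda\), embedded in projective space by minors. This gives the easier direction at once. For the other direction, we differentiate an isomorphism at one point. Since the isomorphism takes lines to lines, its differential \(M_\lambda\to M_\mu\) preserves rank one, and this allows us to compare the row lengths of the two diagrams directly. There is no induction, and no use of singular loci, effective cones, Schubert calculus, or posets.

The ingredients have precedents. Lemma~\ref{lemma:lines} is the counterpart for curves of the observation, used in \cite{RTX24}, that the Pl\"ucker line bundle is intrinsic to \(X_\lambda\). The directions of lines through a general point form the variety of minimal rational tangents of Hwang and Mok \cite{HwM99}, which Hong and Mok have applied to the rigidity of smooth Schubert varieties \cite{HoM20}. For the Grassmannian itself, its description by rank one matrices is classical. Line-preserving bijections were studied by Chow for Grassmannians \cite{Cho49} and by Ghorpade and Kaipa for Schubert divisors \cite{GK13}. Finally, the first half of the proof of Lemma~\ref{lemma:matrix} adapts the standard argument for rank one preservers on full matrix spaces, for which see Marcus and Moyls \cite{MM59}.

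Section~\ref{sec:prelim} describes the open cell in coordinates, and Section~\ref{sec:schub} contains the proof of Theorem~\ref{thm:schub}.

\section{Notation and Preliminaries}\label{sec:prelim}

We regard \(X=\Gr(m,n)\) as a subvariety of \(\bP=\bP(\bigwedge^m\C^n)\) by the Pl\"ucker embedding, and a \emph{line} always means a line of \(\bP\). Put \(k=n-m\). A partition \(\lambda\) with \(k\geq\lambda_1\geq\dots\geq\lambda_m\geq0\) is identified with its diagram \(\{(i,j):1\leq j\leq\lambda_i\}\). We write \(|\lambda|\) for the number of boxes and \(\lambda^T\) for the transpose. With \(p_i=\lambda_i+m-i+1\) and \(e_1,\dots,e_n\) the standard basis of \(\C^n\), the Schubert variety is
\[
    X_\lambda=\{\Sigma\in X:\dim(\Sigma\cap\Span\{e_1,\dots,e_{p_i}\})\geq m-i+1\text{ for }i=1,\dots,m\}.
\]

Let \(q_1<\dots<q_k\) be the elements of \(\{1,\dots,n\}\setminus\{p_1,\dots,p_m\}\), so that \(q_j<p_i\) if and only if \((i,j)\in\lambda\). Let \(M_\lambda\) be the space of \(m\times k\) matrices spanned by the matrix units \(E_{ij}\) with \((i,j)\in\lambda\). For \(A\in M_\lambda\), set
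\[
    \Sigma_A=\Span\Big\{e_{p_i}+\sum_j A_{ij}e_{q_j}:i=1,\dots,m\Big\}.
\]
Row reduction gives the usual cell decomposition; see \cite[Chapter 1, Section 5]{GH78} and \cite[Section 1.2]{Hat17}.

\begin{fact}\label{fact:cells}
    The map \(A\mapsto\Sigma_A\) is an isomorphism from \(M_\lambda\) onto a dense Zariski open subset \(U_\lambda\) of \(X_\lambda\). The sets \(U_\nu\) with \(\nu\subseteq\lambda\) are the cells of a CW decomposition of \(X_\lambda\).
\end{fact}

In particular, \(\dim X_\lambda=|\lambda|\), and the tangent space of \(X_\lambda\) at \(\Sigma_0\) is \(M_\lambda\). For \(A\in M_\lambda\), the linear map that fixes each \(e_{q_j}\) and sends \(e_{p_i}\) to \(e_{p_i}+\sum_jA_{ij}e_{q_j}\) is upper unitriangular. It therefore induces an automorphism \(g_A\) of \(X_\lambda\), and \(g_A(\Sigma_0)=\Sigma_A\).

After the columns are reordered, \(\Sigma_A\) is the row space of \((I_m\mid A)\). The maximal minors of this matrix are, up to fixed signs, the minors of \(A\) of all sizes. Thus, after a signed permutation of the coordinates of \(\bP\),
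\begin{equation}\label{eqn:minors}
    \Sigma_A=[\,1:A:\wedge^2A:\wedge^3A:\cdots],
\end{equation}
where \(\wedge^rA\) is the (possibly empty) list of \(r\times r\) minors of \(A\).

\begin{example}
    For \(\lambda=(3,1)\) and \(X=\Gr(2,5)\), we have
    \[
        A=\begin{pmatrix}a&b&c\\ d&0&0\end{pmatrix},\qquad
        \Sigma_A=\text{row space of }\begin{pmatrix}a&0&b&c&1\\ d&1&0&0&0\end{pmatrix}.
    \]
    With the identically zero coordinates omitted, \eqref{eqn:minors} reads \([1:a:b:c:d:-bd:-cd]\).
\end{example}

\section{The isomorphism problem for Schubert varieties}\label{sec:schub}

Throughout this section, \(X_\lambda\) and \(X'_\mu\) are Schubert varieties in arbitrary Grassmannians \(X\) and \(X'\). A prime marks the objects attached to \(X'_\mu\). We begin with the easier direction.

\begin{lemma}\label{lemma:forward}
    If \(\mu\in\{\lambda,\lambda^T\}\), then \(X_\lambda\cong X'_\mu\).
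\end{lemma}
\begin{proof}
    The variety \(X_\lambda\) is the closure of the image of \(M_\lambda\) under \eqref{eqn:minors}. Adding or deleting zero rows and columns of \(A\) only adds or deletes identically zero coordinates, and transposing \(A\) only permutes the coordinates. None of these operations changes the isomorphism class of the closure.
\end{proof}

We deduce the converse from three lemmas, which are proved afterwards.

\begin{prop}\label{prop:converse}
    If \(X_\lambda\cong X'_\mu\), then \(\mu\in\{\lambda,\lambda^T\}\).
\end{prop}
\begin{proof}
    Let \(\phi:X_\lambda\to X'_\mu\) be an isomorphism. The dense open sets \(\phi(U_\lambda)\) and \(U'_\mu\) meet, so \(\phi(\Sigma_A)=\Sigma'_B\) for some \(A\in M_\lambda\) and \(B\in M_\mu\). Replacing \(\phi\) by \((g'_B)^{-1}\circ\phi\circ g_A\), we may assume that \(\phi(\Sigma_0)=\Sigma'_0\). The differential of \(\phi\) at \(\Sigma_0\) is then a linear isomorphism \(f:M_\lambda\to M_\mu\). By Lemma~\ref{lemma:lines}, both \(\phi\) and \(\phi^{-1}\) take lines to lines. By Lemma~\ref{lemma:tangent}, both \(f\) and \(f^{-1}\) therefore take rank one matrices to rank one matrices. Now apply Lemma~\ref{lemma:matrix}.
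\end{proof}

\begin{lemma}\label{lemma:lines}
    Every isomorphism \(X_\lambda\to X'_\mu\) takes lines to lines.
\end{lemma}
\begin{proof}
    We may assume that the varieties are not points. All cells of \(X_\lambda\) have even real dimension, and the only \(2\)-cell is \(U_{(1)}\), whose closure is a line by \eqref{eqn:minors}. Hence \(H_2(X_\lambda;\Z)\to H_2(\bP;\Z)=\Z\) is an isomorphism. It sends the class of a curve to its degree. So an irreducible closed curve in \(X_\lambda\) is a line if and only if its class generates \(H_2(X_\lambda;\Z)\). The same holds for \(X'_\mu\), and this condition is preserved by isomorphisms.
\end{proof}

\begin{lemma}\label{lemma:tangent}
    A nonzero \(R\in M_\lambda\) is tangent at \(\Sigma_0\) to a line contained in \(X_\lambda\) if and only if \(R\) has rank one.
\end{lemma}
\begin{proof}
    If \(R\) has rank one, then the closure of the set of points \(\Sigma_{tR}=[1:tR:0:\cdots:0]\), \(t\in\C\), is such a line. Conversely, such a line has an affine parametrization \(t\mapsto[1:tR:tS:\cdots]\) for some \(S\). For small \(t\) this point lies in \(U_\lambda\), so \eqref{eqn:minors} gives \(tS=\wedge^2(tR)=t^2(\wedge^2R)\). Thus \(\wedge^2R=0\).
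\end{proof}

\begin{lemma}\label{lemma:matrix}
    Let \(f:M_\lambda\to M_\mu\) be a linear isomorphism such that \(A\) has rank one if and only if \(f(A)\) does. Then \(\mu\in\{\lambda,\lambda^T\}\).
\end{lemma}
\begin{proof}
    We have \(|\lambda|=|\mu|\), and there is nothing to prove if this number is at most \(1\). We are free to transpose either diagram, composing \(f\) with matrix transposition. So assume that \(\lambda\) has \(\ell\geq2\) non-empty rows.

    Write \(f(E_{ij})=u_{ij}v_{ij}\), where \(u_{ij}\) is a nonzero column vector and \(v_{ij}\) is a nonzero row vector, and let \(\parallel\) denote proportionality. A sum \(uv+u'v'\) of two rank one matrices has rank at most one if and only if \(u\parallel u'\) or \(v\parallel v'\). Applying this to \(E_{ij}+E_{rs}\) and to its image, we find that for distinct boxes of \(\lambda\),
    \begin{equation}\label{eqn:adjacent}
        (i,j)\text{ and }(r,s)\text{ share a row or a column}
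        \quad\Longleftrightarrow\quad
        u_{ij}\parallel u_{rs}\ \text{ or }\ v_{ij}\parallel v_{rs}.
    \end{equation}

    Consider the first column. Transposing \(\mu\) if necessary, we may assume that \(v_{21}\) is proportional to \(v:=v_{11}\). Then \(u_{11}\nparallel u_{21}\), because \(f\) is injective. No \(u_{i1}\) is proportional to both of these vectors, so \eqref{eqn:adjacent} gives \(v_{i1}\parallel v\) for all \(i\leq\ell\). By injectivity again, \(u_{11},\dots,u_{\ell1}\) are linearly independent.

    Next take \((i,j)\in\lambda\) with \(j>1\). Since \(\ell\geq2\), some box of the first column shares neither a row nor a column with \((i,j)\), so \(v_{ij}\nparallel v\). Comparing \((i,j)\) with \((i,1)\) now gives \(u_{ij}\parallel u_{i1}\). Hence the images of \(E_{i1},\dots,E_{i\lambda_i}\) are \(\lambda_i\) linearly independent elements of \(M_\mu\) of the form \(u_{i1}w\), with \(w\) a row vector.

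    Finally, fix \(a\leq\ell\). The independent vectors \(u_{11},\dots,u_{a1}\) cannot all be supported in the first \(a-1\) coordinates. So there are \(i\leq a\leq b\) such that the \(b\)-th coordinate of \(u_{i1}\) is nonzero. The \(b\)-th row of \(u_{i1}w\) is then a nonzero multiple of \(w\), so \(u_{i1}w\in M_\mu\) forces \(w\) to be supported in the first \(\mu_b\) coordinates. Therefore \(\lambda_i\leq\mu_b\), and
    \[
        \lambda_a\leq\lambda_i\leq\mu_b\leq\mu_a.
    \]
    This shows that \(\lambda\subseteq\mu\). Since \(|\lambda|=|\mu|\), the two diagrams are equal.
\end{proof}

\begin{thm}[\c{T}arigradschi--Xu]\label{thm:main}
    The varieties \(X_\lambda\) and \(X'_\mu\) are isomorphic if and only if \(\mu\in\{\lambda,\lambda^T\}\).
\end{thm}
\begin{proof}
    Lemma~\ref{lemma:forward} and Proposition~\ref{prop:converse} are the two implications.
\end{proof}

\end{document}
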